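\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mb}{\mathbb}
\newcommand{\ol}{\overline}
\newcommand{\Qgr}{Q_{\mathrm{gr}}}
\DeclareMathOperator{\HB}{H}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{A short proof of the classification of blowup subalgebras of the Sklyanin algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be the $3$-Veronese ring of a generic Sklyanin algebra. Rogalski proved that every order in $T$ generated in degree $1$ is equivalent to a unique blowup of $T$ at $7$ or fewer points, and that these blowups are maximal orders. We give a short, self-contained proof of his theorem. In place of the theory of line modules and special ideals, we use a direct proof that the affine part of a blowup has Krull dimension $1$, followed by an argument with polynomial identities.
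\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The generic Sklyanin algebra is the basic example of a noncommutative projective plane, and its subalgebras are a natural test case for the birational classification of noncommutative surfaces. The first classification of a family of such subalgebras is due to Rogalski \cite{Ro2}. Our purpose is to give a short proof of his theorem. We state the theorem, outline the argument, and then compare it with earlier work.

Let $k$ be an algebraically closed field. A graded domain $A$ of finite Gelfand-Kirillov dimension has a graded quotient ring $\Qgr(A)$ and a Goldie quotient ring $Q(A)$. Two such domains $A \subseteq A'$ with the same quotient ring are \emph{equivalent orders} if $aA'b \subseteq A$ for some nonzero $a, b \in A$. We call $A$ a \emph{maximal order} if no strictly larger subring of $Q(A)$ is related to $A$ in this way. An extension $A \subseteq A'$ is \emph{finite} if $A'$ is a finitely generated $A$-module on both sides.

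Let $E$ be an elliptic curve with an invertible sheaf $\mc{L}$ and an automorphism $\sigma$. Write $\mc{L}^{\sigma} = \sigma^*\mc{L}$ and $\mc{L}_n = \mc{L} \otimes \mc{L}^{\sigma} \otimes \dots \otimes \mc{L}^{\sigma^{n-1}}$. The twisted homogeneous coordinate ring $B(E, \mc{L}, \sigma)$ is $\bigoplus_{n \geq 0} \HB^0(E, \mc{L}_n)$, where the product of $a$ of degree $m$ with $b$ is the section $a \cdot b^{\sigma^m}$. Throughout, $S$ is a generic Sklyanin algebra. We need only the following facts about it, which come from \cite{ATV1, ATV2} and remain true over any algebraically closed extension of $k$.
\begin{itemize}
\item $S$ is a noetherian domain of global dimension $3$, generated in degree $1$, with $\dim_k S_n = \binom{n+2}{2}$.
\item There is a central element $g \in S_3$ with $S/gS = B(E, \mc{L}, \sigma)$, where $\deg \mc{L} = 3$ and $\sigma$ is translation by a point of infinite order.
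\end{itemize}
An overline denotes the image modulo $g$. Put $T = \bigoplus_{n \geq 0} S_{3n}$, graded so that $g \in T_1$. Then $T/gT = B(E, \mc{M}, \tau)$, where $\mc{M} = \mc{L}_3$ and $\tau = \sigma^3$. For an effective divisor $D$ on $E$ of degree at most $7$, the \emph{blowup} of $T$ at $D$ is
\[
R(D) = k\langle V(D) \rangle, \qquad \text{where} \quad V(D) = \{ x \in T_1 \mid \ol{x} \in \HB^0(E, \mc{M}(-D)) \}.
\]

\begin{theorem}[{\cite[Theorem 1.2]{Ro2}}]
\label{main-thm}
Let $V$ be a subspace of $T_1$, and suppose that $A = k\langle V \rangle$ satisfies $\Qgr(A) = \Qgr(T)$.
\begin{enumerate}
\item Exactly one effective divisor $D$ with $0 \leq \deg D \leq 7$ has the property that $R(D)$ contains $A$ and is an equivalent order to $A$. Moreover, a subalgebra of $T$ generated in degree $1$ is a maximal order with graded quotient ring $\Qgr(T)$ if and only if it is one of the rings $R(D)$.
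\item The extension $A \subseteq R(D)$ is finite whenever $A$ is noetherian, and $A$ is noetherian whenever $g \in A$.
\end{enumerate}
\end{theorem}

The divisor $D$ is the base locus of $\ol{V}$. The difficulty is to prove that $A$ and $R = R(D)$ are equivalent orders when $g \notin A$. As in \cite[Section 7]{Ro2}, this comes down to showing that a descending chain built from the powers of $V$ stabilizes. We deduce this from the following result about the ring $R^{\circ} = R[g^{-1}]_0$.

\begin{theorem}
\label{chain-thm}
Let $R = R(D)$ with $0 \leq \deg D \leq 7$. Every descending chain of right ideals of $R^{\circ}$ with nonzero intersection is eventually constant.
\end{theorem}

In other words, $R^{\circ}$ has Krull dimension $1$. To prove this, we shift the terms of an infinite chain so that they all begin in degree $0$, and take their ultraproduct. The result is a finitely generated module over an extension field, which meets $E$ in a divisor whose class is not defined over $k$. Finite free resolutions over $S$ rule this out. Theorem~\ref{chain-thm} applies to the chain coming from $V$ because otherwise $R^{\circ}$ would satisfy a polynomial identity.

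We now compare this with the known proofs. Rogalski obtains the stabilization from the existence of a \emph{minimal special ideal} of $R(D)$, that is, an ideal which is smallest in large degrees among those with factor ring of GK-dimension at most $1$ \cite[Theorem 1.1(3)]{Ro2}. He constructs it by a two-sided induction on one-point blowups. This requires a theory of divisors of modules, the structure of line modules and of the exceptional line module, the Hilbert schemes of Artin and Zhang \cite{AZ}, and the simplicity of $T^{\circ}$. The more general classification theorems of Rogalski, Sierra and Stafford \cite{RSS1, RSS2} and of Hipwood \cite{Hi} also rest on minimal special (or \emph{sporadic}) ideals, and we know of no earlier proof that avoids them. None of this machinery appears below. We also do without the Cohen-Macaulay property and the Artin-Stafford structure theory \cite{AS}, which \cite{Ro2} uses for the maximal order and noetherian properties. Apart from the facts about $S$ listed above and textbook material, we quote only a general criterion for graded maximal orders.

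Several of our ideas come from earlier work. That a free resolution determines the divisor class of an $S$-module is due to Ajitabh \cite{Aj}. Rogalski played this constraint against translation by $\tau$ to control the submodules of exceptional line modules \cite[Sections 9 and 10]{Ro2}, and Theorem~\ref{chain-thm} can also be deduced from his minimal special ideal. Ultraproducts are a familiar substitute for boundedness arguments; see \cite{DS}. Bell \cite{Be} proved that finitely generated simple domains of quadratic growth have Krull dimension $1$, but $R^{\circ}$ need not be simple \cite[Section 11]{Ro2}. The main new ingredients here are the direct proof of Theorem~\ref{chain-thm} and the polynomial identity argument in Proposition~\ref{stable-prop}. The statements in Sections~\ref{B-sec}--\ref{R-sec} are known, and we prove them in full, with sources indicated as they arise.

We do not reprove the properties of $R(D)$ in \cite[Theorem 1.1]{Ro2} that Theorem~\ref{main-thm} does not need. This leaves the following question.

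\begin{question}
Is there an equally direct proof that $R(D)$ has a minimal special ideal?
\end{question}

\section{Background on twisted homogeneous coordinate rings}
\label{B-sec}

In this section $B = B(E, \mc{N}, \tau)$, where $\deg \mc{N} \geq 2$ and $\tau$ is translation by a point $s$ of infinite order. We write $\HB^i(\mc{F})$ for $\HB^i(E, \mc{F})$. The ring $B$ is a domain, and the elements of degree $n \in \mb{Z}$ in $\Qgr(B)$ are the rational sections of a sheaf $\mc{N}_n$ of degree $n \deg \mc{N}$. In particular $\Qgr(B)_0 = k(E)$. Since $B^{\mathrm{op}} \cong B(E, \mc{N}, \tau^{-1})$, each statement about right modules has a left-hand version. We use the graded Nakayama lemma freely, as well as the fact that the noetherian property of a graded module which is bounded below can be tested on graded submodules.

We begin with the base point free pencil trick; compare \cite[Lemma 3.1]{Ro2}.

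\begin{lemma}
\label{pencil-lem}
Let $\mc{F} \not\cong \mc{G}$ be invertible sheaves on $E$ with $\deg \mc{F} \leq \deg \mc{G}$. If a subspace $W \subseteq \HB^0(\mc{F})$ generates $\mc{F}$, then $W \cdot \HB^0(\mc{G}) = \HB^0(\mc{F} \otimes \mc{G})$. In particular, if $W \subseteq B_1$ generates $\mc{N}$, then $WB_n = B_nW = B_{n+1}$ for all $n \geq 1$.
\end{lemma}

\begin{proof}
Two elements of $W$ suffice to generate $\mc{F}$. They give an exact sequence
\[
0 \to \mc{F}^{-1} \otimes \mc{G} \to \mc{G}^{\oplus 2} \to \mc{F} \otimes \mc{G} \to 0,
\]
and $\HB^1(\mc{F}^{-1} \otimes \mc{G}) = 0$. For the last statement, note that $\mc{N}^{\tau} \not\cong \mc{N}$ by Abel's theorem, since $(\deg \mc{N})s \neq 0$.
\end{proof}

Taking $W = B_1$, we see that $B$ is generated in degree $1$. Part (1) of the next lemma is a special case of the results of \cite{AV}.

\begin{lemma}
\label{ideal-lem}
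Let $J$ be a nonzero graded right ideal of $B$.
\begin{enumerate}
\item There is an effective divisor $\Delta$ such that $J_n = \HB^0(\mc{N}_n(-\Delta))$ and $(B/J)_n = \HB^0(\mc{N}_n|_{\Delta})$ for $n \gg 0$. If $J$ is two-sided, then $\Delta = 0$.
\item If $0 \neq c \in B_l$, then right multiplication by $c$ is a bijection $(B/J)_n \to (B/J)_{n+l}$ for $n \gg 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For large $n$, let $\Delta_n$ be the divisor of common zeros of $J_n$. Since $B_1$ has no base points and $J_nB_1 \subseteq J_{n+1}$, we have $\Delta_{n+1} \leq \Delta_n$. So there are $m$ and $\Delta$ with $\Delta_n = \Delta$ for all $n \geq m$. Now $J_m$ generates $\mc{N}_m(-\Delta)$, and Lemma~\ref{pencil-lem} gives $J_mB_l = \HB^0(\mc{N}_{m+l}(-\Delta))$ for $l > m$. This determines $J_n$ for $n \gg 0$, and the formula for $(B/J)_n$ follows because $\HB^1(\mc{N}_n(-\Delta)) = 0$. If $J$ is two-sided, then $B_1J_n \subseteq J_{n+1}$ gives $\Delta \leq \tau^{-1}(\Delta)$. Equality holds by degree, and so $\Delta = 0$ because $\tau$ has no finite orbits.

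(2) The map is multiplication by the section $c^{\tau^n}$. Each $\tau$-orbit passes through the zeros of $c$ only finitely often, so $c^{\tau^n}$ has no zeros on $\Delta$ for $n \gg 0$.
\end{proof}

The following lemma is contained in the work of Artin and Stafford \cite{AS}, but it has a quick direct proof.

\begin{lemma}
\label{B-noeth-lem}
Suppose that $W \subseteq B_1$ generates $\mc{N}$, and let $C = k\langle W \rangle$. Then $C$ is noetherian and $C \subseteq B$ is a finite extension.
\end{lemma}

\begin{proof}
By Lemma~\ref{pencil-lem}, $B = C + B_1C = C + CB_1$, so the extension is finite. By symmetry, it remains to show that $C/aC$ is a noetherian module for each nonzero homogeneous $a \in C$.

Since $\Qgr(C)$ is a graded division ring, there is a graded right $\Qgr(C)$-linear projection $\phi \colon \Qgr(B) \to \Qgr(C)$. The right $C$-module $\phi(B)$ is finitely generated, so $b\phi(B) \subseteq C$ for some nonzero homogeneous $b \in C$. If $y \in B$ and $aby \in C$, then $aby = \phi(aby) = ab\phi(y) \in aC$. Thus $abB \cap C \subseteq aC$, and $C/aC$ is a subfactor of $B/abB$. By Lemma~\ref{ideal-lem}(2), $B/abB$ is finitely generated over $k[w]$ for any $0 \neq w \in W$, so it is a noetherian $C$-module.
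\end{proof}

Finally, let $\St_m(x_1, \dots, x_m) = \sum_{\rho} \operatorname{sgn}(\rho)\, x_{\rho(1)} \cdots x_{\rho(m)}$ be the standard polynomial. A version of the usual staircase argument shows that it is not an identity of $B$.

\begin{lemma}
\label{PI-lem}
For every $m \geq 1$ there are $a_1, \dots, a_m \in B_m$ with $\St_m(a_1, \dots, a_m) \neq 0$.
\end{lemma}

\begin{proof}
Fix $p \in E$. The points $p_j = \tau^{(j-1)m}(p)$, for $1 \leq j \leq m$, are distinct. Since $\deg \mc{N}_m > m$, we can choose $a_i \in B_m$ which vanishes at $p_j$ if and only if $j \neq i$. The product $a_{\rho(1)} \cdots a_{\rho(m)}$ is then nonzero at $p$ only when $\rho$ is the identity, and in that case it is nonzero.
\end{proof}

\section{Point spaces in the generic Sklyanin algebra}
\label{S-sec}

The goal of this section is to bound the Hilbert function of the blowup at one point. We identify $S_n$ with $\HB^0(\mc{L}_n)$ for $n \leq 2$. For $q \in E$, let $W(q) = \HB^0(\mc{L}(-q)) \subseteq S_1$. The following rules for these \emph{point spaces} appear in \cite[Section 4]{Ro2}, and in part already in \cite{Aj}.

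\begin{lemma}
\label{point-lem}
Let $q \in E$.
\begin{enumerate}
\item $S_1W(\sigma(q)) = W(q)S_1$, and this space has codimension $1$ in $S_2$.
\item $V(q) = W(q)S_2$.
\item For any basis $x, y$ of $W(q)$, there is a basis $x', y'$ of $W(\sigma^{-2}(q))$ with $xy' = yx'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both products equal $\HB^0(\mc{L}_2(-q))$, by Lemma~\ref{pencil-lem}.

(2) By (1), $W(q)S_2 = S_2W(\sigma^2(q))$. Hence $S_3/W(q)S_2$ is an image of the one-dimensional space $(S_2/W(q)S_1) \otimes (S_1/W(\sigma^2(q)))$. But $W(q)S_2$ is contained in $V(q)$, which has codimension $1$ in $S_3$.

(3) Pullback by $\sigma$ identifies $W(\sigma^{-2}(q))$ with $\HB^0(\mc{L}^{\sigma}(-\sigma^{-3}(q)))$. Since $\deg \mc{L} = 3$, Abel's theorem gives an isomorphism $\mc{L}(-q) \cong \mc{L}^{\sigma}(-\sigma^{-3}(q))$. Let $x', y'$ correspond to $x, y$ under it.
\end{proof}

\begin{proposition}
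\label{one-point-prop}
For all $p \in E$ and $n \geq 1$, we have $\dim_k V(p)^n \leq (2n+1)^2$.
\end{proposition}

\begin{proof}
Put $W_i = W(\sigma^{-2i}(p))$. By Lemma~\ref{point-lem}, $V(p)^n = W_0W_1 \cdots W_{n-1}S_{2n}$, and there are bases $x_i, y_i$ of $W_i$ with $x_iy_{i+1} = y_ix_{i+1}$. These relations show that $W_0 \cdots W_{n-1}$ is spanned by the elements $u_j = x_0 \cdots x_{j-1}y_j \cdots y_{n-1}$ for $0 \leq j \leq n$. They also give $u_jx_n = u_{j+1}y_n$ for $0 \leq j < n$. So the kernel of the surjection
\[
S_{2n}^{\oplus (n+1)} \to V(p)^n, \qquad (b_j) \mapsto \sum u_jb_j,
\]
contains the vector $(x_na_0,\ x_na_1 - y_na_0,\ \dots,\ x_na_{n-1} - y_na_{n-2},\ -y_na_{n-1})$ for all $a_0, \dots, a_{n-1} \in S_{2n-1}$. As $S$ is a domain, this vector vanishes only if every $a_j$ does. Therefore
\[
\dim_k V(p)^n \leq (n+1)\binom{2n+2}{2} - n\binom{2n+1}{2} = (2n+1)^2. \qedhere
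\]
\end{proof}

\section{Basic properties of the rings $R(D)$}
\label{R-sec}

From now on, $D$ is an effective divisor of degree $d \leq 7$, and we write $R = R(D)$, $\mc{N} = \mc{M}(-D)$ and $B = B(E, \mc{N}, \tau)$. As before, $\tau$ is translation by $s$. Since $\deg \mc{N} = 9-d \geq 2$, the results of Section~\ref{B-sec} apply, and in particular $\ol{R} = B$. In this section we show that $R$ is a noetherian maximal order with $\Qgr(R) = \Qgr(T)$. The method of intersecting and specializing in the first proof is that of \cite[Theorem 5.2]{Ro2}.

\begin{theorem}
\label{HS-thm}
Let $h_d(n) = 1 + (9-d)\binom{n+1}{2}$.
\begin{enumerate}
\item $\dim_k R_n = h_d(n)$ for all $n \geq 0$, and $R \cap gT = gR$. Thus $R/gR = B$.
\item $\Qgr(R) = \Qgr(T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Since $R \cap gT \supseteq gR$, we have $\dim_k R_n \geq (9-d)n + \dim_k R_{n-1}$ for $n \geq 1$, with equality exactly when $R_n \cap gT = gR_{n-1}$. Both assertions therefore follow once we show that $\dim_k R_n \leq h_d(n)$ for all $n$. This is clear for $d = 0$, and for $d = 1$ it is Proposition~\ref{one-point-prop}.

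In general, fix $n$ and write $D = p_1 + \dots + p_d$. Suppose first that the $dn$ points $\tau^{-j}(p_i)$ with $0 \leq j < n$ are distinct. The ring $Y = \bigcap_i R(p_i)$ contains $R$, and $Y \cap gT = gY$ by the case $d = 1$. For $1 \leq m \leq n$, the sections in $\ol{Y}_m \subseteq \HB^0(\mc{M}_m)$ vanish at the $dm$ points $\tau^{-j}(p_i)$ with $0 \leq j < m$. So $\dim_k \ol{Y}_m \leq (9-d)m$, and summing over $m$ gives $\dim_k R_n \leq \dim_k Y_n \leq h_d(n)$.

We have proved the bound for $(p_1, \dots, p_d)$ in a dense open subset of $E^d$. The spaces $V(p_1 + \dots + p_d)$ are the fibers of a subbundle of the trivial bundle $T_1 \otimes \mc{O}_{E^d}$, and $\dim_k R_n$ is the rank of the multiplication map $V(D)^{\otimes n} \to T_n$. An upper bound on this rank is a closed condition, so the bound holds everywhere.

(2) We use induction on $d$, starting from $R(0) = T$. Let $p$ be a point of $D$, and let $0 \neq z \in R(D-p)_m$. If $zR \cap R = 0$, then $h_d(n) + h_d(n+m) \leq h_{d-1}(n+m)$ for all $n$. Comparing leading coefficients gives $2(9-d) \leq 10-d$, which is false for $d \leq 7$. Hence $z \in \Qgr(R)$, and so $\Qgr(R) = \Qgr(R(D-p))$.
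\end{proof}

Next we lift Lemma~\ref{B-noeth-lem} by the standard method of \cite[Lemma 8.2]{ATV1}.

\begin{lemma}
\label{C-lem}
Let $V \subseteq V(D)$ be a subspace such that $\ol{V}$ generates $\mc{N}$, and let $C = k\langle V + kg \rangle$. Then $R$ is a noetherian $C$-module on both sides. In particular, $C$ and $R$ are noetherian rings.
\end{lemma}

\begin{proof}
Filter $R$ by the ideals $g^jR$. The associated graded ring is the polynomial ring $B[g]$. By Lemma~\ref{B-noeth-lem} and the Hilbert basis theorem, it is a noetherian $\ol{C}[g]$-module on both sides. For a graded left or right $C$-submodule $M \subseteq R$, the associated graded space $\gr M$ is a $\ol{C}[g]$-submodule of $B[g]$. The filtration is finite in each degree, so $M \subsetneq M'$ implies $\gr M \subsetneq \gr M'$.
\end{proof}

We will need the homogeneous localization at $g$, as in \cite[Section 2]{RSS2}. For nonzero homogeneous $a \in S$, let $v(a)$ be the largest $m$ with $a \in g^mS$. Since $S/gS$ is a domain, $v(ab) = v(a) + v(b)$, and $v$ extends to the nonzero homogeneous elements of $\Qgr(S)$. Theorem~\ref{HS-thm}(1) gives $R \cap g^mS = g^mR$. Let $\Sigma$ be the set of homogeneous elements of $R \setminus gR$. Cancelling powers of $g$, we see that a homogeneous $q \in \Qgr(R)$ has $v(q) \geq 0$ if and only if it is a right (equivalently, left) fraction with numerator in $R$ and denominator in $\Sigma$. Thus $\Sigma$ is an Ore set, and $R_{(g)} = R\Sigma^{-1}$ satisfies
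\[
R_{(g)}/gR_{(g)} = \Qgr(B), \qquad R \cap gR_{(g)} = gR.
\]
The ring $S_{(g)}$ is defined in the same way. By Theorem~\ref{HS-thm}(2), $\Qgr(R)_0 = \Qgr(T)_0 = \Qgr(S)_0$. Hence the two localizations have the same part of degree zero:
\begin{equation}
\label{U-eq}
U := (R_{(g)})_0 = (S_{(g)})_0.
\end{equation}

\begin{theorem}
\label{max-thm}
$R$ is a maximal order.
\end{theorem}

\begin{proof}
By \cite[Lemma 9.1]{Ro1}, an $\mb{N}$-graded noetherian domain $R$ is a maximal order provided that, for every nonzero homogeneous ideal $I$, each homogeneous $q \in \Qgr(R)$ with $qI \subseteq I$ or $Iq \subseteq I$ lies in $R$. The two sides are symmetric. After dividing $I$ by a power of $g$, we may assume that $I$ contains some $c \in \Sigma$. We prove the stronger statement that $qI \subseteq R$ implies $q \in R$.

Such a $q$ lies in $Rc^{-1} \subseteq R_{(g)}$. It is zero if $\deg q < -\deg c$, so we may use induction on $m = \deg q$. By Lemma~\ref{ideal-lem}(1), $\ol{q}B_n \subseteq B$ for $n \gg 0$. As $B_n$ has no base points, the rational section $\ol{q}$ of $\mc{N}_m$ has no poles. So $\ol{q} \in B$, where $\ol{q} = 0$ if $m < 0$. Write $q = a + gq'$ with $a \in R_m$ and $q' \in (R_{(g)})_{m-1}$. Then $gq'I \subseteq R \cap gR_{(g)} = gR$, so $q'I \subseteq R$. By induction $q' \in R$, and hence $q \in R$.
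\end{proof}

\section{Chains of right ideals}
\label{chain-sec}

In this section we prove Theorem~\ref{chain-thm}, keeping the notation of Section~\ref{R-sec}. We first isolate the restriction that the finite global dimension of $S$ places on divisors of modules.

Let $K$ be an algebraically closed extension field of $k$, and let a subscript $K$ denote extension of scalars. Choose an element $c_1 \in \Sigma$ of degree $1$, and put $\pi = gc_1^{-1} \in U$. Then $\pi U = U\pi$ and $U/U\pi = k(E)$, so
\[
\Gamma := U_K/U_K\pi = k(E) \otimes_k K.
\]
This is the ring of rational functions on $E_K$ whose poles all lie in $E(k)$. It is a Dedekind domain, and its maximal ideals correspond to the points of $E(K) \setminus E(k)$.

\begin{lemma}
\label{class-lem}
Let $P$ be a finitely generated right $U_K$-module on which $\pi$ acts injectively. Suppose that $P/P\pi$ is a $\Gamma$-module of finite length, with composition factors at the points $q_1, \dots, q_m$. Then the sum $q_1 + \dots + q_m$ in the group $E(K)$ lies in $E(k)$.
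\end{lemma}

\begin{proof}
The ring $\Omega = S_{(g)} \otimes_k K$ is a graded localization of $S_K$, and $\Omega_0 = U_K$ by \eqref{U-eq}. Any nonzero element of $S_1$ is a unit in $\Omega$, so each $\Omega_n$ is a free $U_K$-module of rank $1$. The graded module $P \otimes_{U_K} \Omega$ is the localization of a finitely generated graded $S_K$-module. The latter has a finite resolution by graded free modules of finite rank, because $S_K$ is noetherian of finite global dimension. Localizing and taking the part of degree zero, we obtain a finite resolution of $P$ by free $U_K$-modules of finite rank.

Since $\pi$ acts injectively on $P$ and on $U_K$, we have $\Tor_i^{U_K}(P, \Gamma) = 0$ for $i > 0$. So the resolution stays exact modulo $\pi$, and $P/P\pi$ has a finite free resolution over $\Gamma$. Taking determinants shows that the divisor $\sum q_i$ is trivial in $\Pic \Gamma$. That is, it is linearly equivalent on $E_K$ to a divisor supported on $E(k)$. Now apply Abel's theorem.
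\end{proof}

We need only the most basic facts about ultraproducts. Fix a nonprincipal ultrafilter $\omega$ on $\mb{N}$. For sets $X_i$, let $\prod_{\omega} X_i$ be the set of sequences $(x_i)$, where two sequences are identified if they agree on a member of $\omega$. Finitely many indices can always be ignored. From now on we take $K = \prod_{\omega} k$, which is an algebraically closed field. Then $E(K) = \prod_{\omega} E(k)$, and $E(k)$ consists of the classes of constant sequences. The functor $\prod_{\omega}$ is exact, and it takes $k$-spaces of a fixed finite dimension to a $K$-space of that dimension.

\begin{proof}[Proof of Theorem~\ref{chain-thm}]
Suppose that $\mf{a}_0 \supseteq \mf{a}_1 \supseteq \cdots$ has nonzero intersection and is not eventually constant. Put
\[
J^i = \bigoplus_{n \geq 0} \{ a \in R_n \mid ag^{-n} \in \mf{a}_i \}, \qquad J = \bigcap_i J^i, \qquad M = R/J, \qquad M^i = J^i/J.
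\]
The $M^i$ form a descending chain of nonzero graded submodules of $M$ with zero intersection. So if $n_i$ is the least degree in which $M^i$ is nonzero, then $n_i \to \infty$. The element $g$ acts injectively on $M$ and on each $M/M^i$. It follows that $M^i/M^ig$ embeds in $M/Mg = B/\ol{J}$. It also follows that $\ol{J} \neq 0$, since $J \neq 0$. By Lemma~\ref{ideal-lem}(1), there is a divisor $\Delta$ with $(M/Mg)_n = \HB^0(\mc{N}_n|_{\Delta})$ for $n \gg 0$.

Define a graded right $R_K$-module $N = \bigoplus_{j \in \mb{Z}} N_j$ by
\[
N_j = \prod\nolimits_{\omega} (M^i)_{n_i + j},
\]
with $R$ and $K$ acting coordinatewise. Then $N_j = 0$ for $j < 0$, $N_0 \neq 0$, and $g$ acts injectively on $N$. Writing $\ol{N} = N/Ng$, we have
\[
\ol{N}_j \subseteq H_j := \prod\nolimits_{\omega} \HB^0(\mc{N}_{n_i+j}|_{\Delta}), \qquad \dim_K H_j = \deg \Delta.
\]
Because $n_i \to \infty$, Lemma~\ref{ideal-lem}(2) shows that every $c \in \Sigma$ acts injectively on $\bigoplus_j H_j$, and hence on $\ol{N}$. Taking $c = c_1$, we see that the bounded sequence $\dim_K \ol{N}_j$ is nondecreasing. It is positive at $j = 0$. Fix $j \geq 0$ from which it is constant. Then every $c \in \Sigma$ of degree $l$ maps $\ol{N}_j$ bijectively onto $\ol{N}_{j+l}$.

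This has two consequences. First, $\ol{N}$ is generated in degrees at most $j$, so $N$ is finitely generated by Nakayama's lemma. Second, $(\ol{N}\Sigma^{-1})_j = \ol{N}_j$. Now let $P = (N\Sigma^{-1})_j$. This is a finitely generated $U_K$-module, since $R_{(g)}$ has a unit of degree $1$. The element $\pi$ acts injectively on $P$, and $P/P\pi = \ol{N}_j$ is nonzero and finite-dimensional over $K$. So Lemma~\ref{class-lem} applies to $P$.

It remains to locate the composition factors of $P/P\pi$. Make $H_j$ a $\Gamma$-module by letting $f \in k(E)$ act on the $i$th coordinate as multiplication by $f \circ \tau^{n_i+j}$; this function is regular along $\Delta$ for $i \gg 0$. If $f = \ol{a}\,\ol{c}^{\,-1}$ with $a \in R_l$ and $c \in \Sigma$ of degree $l$, then $(yf)c = ya$ for all $y \in H_j$. Since $c$ acts injectively, the inclusion $P/P\pi = \ol{N}_j \subseteq H_j$ is $\Gamma$-linear. Filter $\mc{O}_{\Delta}$ by ideals whose successive factors are skyscraper sheaves of length $1$ at the points $\delta$ of $\Delta$. This induces a filtration of $H_j$ with one-dimensional factors, on which $f$ acts by the scalars
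\[
\big( f(n_is + \delta + js) \big)_i = f(\eta + \delta + js), \qquad \text{where} \quad \eta = (n_is)_i \in E(K).
\]
Thus all the composition factors of $P/P\pi$ lie at points of the coset $\eta + E(k)$. If their number is $m \geq 1$, then Lemma~\ref{class-lem} gives $m\eta \in E(k)$. But $s$ has infinite order and $n_i \to \infty$, so the sequence $m\eta = (mn_is)_i$ takes each value only finitely often. This is a contradiction.
\end{proof}

\begin{remark}
Some input such as Lemma~\ref{class-lem} is unavoidable. The polynomial ring $B[g]$ also has $B$ as its factor modulo $g$. However, $B[g]^{\circ} \cong B$, and for $0 \neq x \in B_1$ the chain of right ideals $xB + B_{\geq n}$ never stabilizes.
\end{remark}

\section{Proof of the classification theorem}
\label{main-sec}

We now apply Theorem~\ref{chain-thm} to subalgebras of $R = R(D)$ which need not contain $g$. The following proposition does the work that the minimal special ideal does in \cite[Section 7]{Ro2}.

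\begin{proposition}
\label{stable-prop}
Let $V \subseteq V(D)$ be a subspace such that $\ol{V}$ generates $\mc{N}$, and let $A = k\langle V \rangle$. Then $A_nR$ is a finitely generated left $A$-module for $n \gg 0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{pencil-lem}, $R/(A_nR + gR) = B/\ol{V}^nB$ is finite-dimensional. So $R/A_nR$ is a finitely generated graded $k[g]$-module. Its rank is $\dim_k R^{\circ}/\mf{a}_n$, where $\mf{a}_n = X^nR^{\circ}$ and $X = Vg^{-1} \subseteq R^{\circ}$. We claim that the chain $\mf{a}_1 \supseteq \mf{a}_2 \supseteq \cdots$ is eventually constant. Granting this, for $n \gg 0$ the finitely generated $k[g]$-module $A_nR/A_{n+1}R$ has rank $0$, and so is finite-dimensional. As $A_{n+1}R = A_{\geq 1}(A_nR)$, the proposition then follows from Nakayama's lemma.

To prove the claim, choose $0 \neq x \in X$. The right ideals $xR^{\circ} + \mf{a}_n$ have finite codimension, and they stabilize by Theorem~\ref{chain-thm}. So their codimensions are bounded by some integer $e \geq 1$. Since $x\mf{a}_n \subseteq \mf{a}_n$, the module $P_n = R^{\circ}/\mf{a}_n$ is a $(k[x], R^{\circ})$-bimodule. It satisfies $x^nP_n = 0$ and $\dim_k P_n/xP_n \leq e$, so it is generated by $e$ elements over $k[x]$. Hence $\End_{k[x]}(P_n)$ is a homomorphic image of a subring of the matrix ring $M_e(k[x])$. Put $m = e^2 + 1$. The polynomial $\St_m$ is alternating and multilinear, so it vanishes on $M_e(k[x])$, and therefore on $\End_{k[x]}(P_n)$. The right action of $R^{\circ}$ on $P_n$ is by $k[x]$-linear maps. Thus every value of $\St_m$ on $R^{\circ}$ annihilates $P_n$, and in particular lies in $\mf{a}_n$.

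The integer $m$ does not depend on $n$. Lift the elements of Lemma~\ref{PI-lem} to $a_1, \dots, a_m \in R_m$. Then $\St_m(a_1g^{-m}, \dots, a_mg^{-m})$ is a nonzero element of $\bigcap_n \mf{a}_n$. A second application of Theorem~\ref{chain-thm} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
If $\dim_k \ol{V} \leq 1$, then $A$ is commutative, which contradicts $\Qgr(A) = \Qgr(T)$. So $\dim_k \ol{V} \geq 2$. Let $D$ be the divisor of common zeros of $\ol{V} \subseteq \HB^0(\mc{M})$. Then $\ol{V}$ generates $\mc{N} = \mc{M}(-D)$, and Riemann-Roch gives $\deg \mc{N} \geq 2$. Hence $\deg D \leq 7$ and $A \subseteq R = R(D)$.

(1) By Proposition~\ref{stable-prop}, $A_nR = Au_1 + \dots + Au_r$ for some $n$ and some homogeneous $u_i \in R \subseteq \Qgr(A)$. Choose a nonzero homogeneous $b \in A$ with $u_ib \in A$ for all $i$. For any $0 \neq a \in A_n$ we then have
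\begin{equation}
\label{equiv-eq}
aRb \subseteq A,
\end{equation}
so $A$ and $R$ are equivalent orders.

Suppose that $R(D')$ also contains $A$ and is equivalent to it. Then $\ol{V}$ vanishes on $D'$, so $D' \leq D$ and $A \subseteq R \subseteq R(D')$. Thus $R$ and $R(D')$ are equivalent orders, and Theorem~\ref{max-thm} gives $R = R(D')$. Comparing dimensions in degree $1$, we get $D = D'$.

If $A$ is a maximal order, then \eqref{equiv-eq} forces $A = R(D)$. Conversely, every $R(D)$ is a maximal order with graded quotient ring $\Qgr(T)$, by Theorems~\ref{HS-thm} and \ref{max-thm}.

(2) Let $C = k\langle V + kg \rangle = \sum_{j \geq 0} Ag^j$, and let $z = ab$. By \eqref{equiv-eq}, $zg^j = ag^jb \in A$ for all $j$. So $zC \subseteq A$ and $Cz \subseteq A$, which means that $C$ embeds in $A$ both as a right and as a left $A$-module. If $A$ is noetherian, it follows that $A \subseteq C$ is finite. The extension $C \subseteq R$ is finite by Lemma~\ref{C-lem}, and hence so is $A \subseteq R$. Finally, if $g \in A$, then $A = C$ is noetherian by the same lemma.
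\end{proof}

\begin{thebibliography}{ATV2}

\bibitem[Aj]{Aj} K. Ajitabh, \emph{Modules over elliptic algebras and quantum planes}, Proc. London Math. Soc. (3) \textbf{72} (1996), 567--587.

\bibitem[AS]{AS} M. Artin and J. T. Stafford, \emph{Noncommutative graded domains with quadratic growth}, Invent. Math. \textbf{122} (1995), 231--276.

\bibitem[ATV1]{ATV1} M. Artin, J. Tate, and M. Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift, Vol.~I, Birkh\"auser, Boston, 1990, 33--85.

\bibitem[ATV2]{ATV2} M. Artin, J. Tate, and M. Van den Bergh, \emph{Modules over regular algebras of dimension $3$}, Invent. Math. \textbf{106} (1991), 335--388.

\bibitem[AV]{AV} M. Artin and M. Van den Bergh, \emph{Twisted homogeneous coordinate rings}, J. Algebra \textbf{133} (1990), 249--271.

\bibitem[AZ]{AZ} M. Artin and J. J. Zhang, \emph{Abstract Hilbert schemes}, Algebr. Represent. Theory \textbf{4} (2001), 305--394.

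\bibitem[Be]{Be} J. P. Bell, \emph{Simple algebras of Gelfand-Kirillov dimension two}, Proc. Amer. Math. Soc. \textbf{137} (2009), 877--883.

\bibitem[DS]{DS} L. van den Dries and K. Schmidt, \emph{Bounds in the theory of polynomial rings over fields. A nonstandard approach}, Invent. Math. \textbf{76} (1984), 77--91.

\bibitem[Hi]{Hi} D. Hipwood, \emph{Maximal orders in the Sklyanin algebra}, arXiv:2008.06947.

\bibitem[Ro1]{Ro1} D. Rogalski, \emph{Generic noncommutative surfaces}, Adv. Math. \textbf{184} (2004), 289--341.

\bibitem[Ro2]{Ro2} D. Rogalski, \emph{Blowup subalgebras of the Sklyanin algebra}, Adv. Math. \textbf{226} (2011), 1433--1473; arXiv:0912.2304.

\bibitem[RSS1]{RSS1} D. Rogalski, S. J. Sierra, and J. T. Stafford, \emph{Noncommutative blowups of elliptic algebras}, Algebr. Represent. Theory \textbf{18} (2015), 491--529; arXiv:1308.2216.

\bibitem[RSS2]{RSS2} D. Rogalski, S. J. Sierra, and J. T. Stafford, \emph{Classifying orders in the Sklyanin algebra}, Algebra Number Theory \textbf{9} (2015), 2055--2119; arXiv:1308.2213.

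\end{thebibliography}

\end{document}
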